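# Optimized rate limits with guaranteed coverage for coincident gravitational-wave burst searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a method for bounding the rate of bursts seen in coincidence by a network of heterogeneous detectors. It subtracts the accidental background without modelling it. The noise may be clustered and non-Poisson, the time slides may contain real signals, and coverage holds for a finite number of slides and injections. We then address the tuning problem posed by the AURIGA–EXPLORER–NAUTILUS–Virgo search. One of $M$ analyses can be selected on the full data set, with no splitting and no loss of coverage. The mean limit exceeds the best one attainable with signal-free slides by $O(\sqrt{\bar\delta\ln M})$, where $\bar\delta$ is the mean fraction of slides affected by zero-lag triggers. The condition $\bar\delta\ln M\to0$ is sharp. For sparse Poisson noise the method asymptotically attains the smallest mean limit of any valid procedure, even one that knows the noise law. All results are analytical.

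## 1. Introduction

A network of gravitational-wave (GW) detectors bounds the rate of bursts by comparing its zero-lag coincidences with those found in time slides. Acernese *et al* [1], building on the IGEC analysis [2], made this comparison for three resonant bars and Virgo. They tuned thresholds on half of the slides and injections by maximizing efficiency over the square root of the background. They then kept one detector pair and applied a Poisson confidence belt. Their stated contribution was this method, whose purpose is to make the rate interval as tight as possible.

Later methods are of three kinds:

- Some subtract a background described as a Poisson process. Examples are the widely used Feldman–Cousins belt [3], Sutton's multi-pipeline limits [4], and Bayesian constructions [5, 6].
- Some tolerate an unknown background by not subtracting it [7, 8, 9].
- The general loudest-event method [10] allows a non-Poisson background, but takes its distribution as an input and uses one event only.

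Meanwhile, slides are known to be mutually dependent [11] and to be contaminated by signals [12].

Finite-sample guarantees for time shifts have been proved for false alarms [13, 14]. A rate limit needs more, since it must hold at non-zero rate, where the slides are contaminated. The closest result known to us is in neuroscience. Saccomano *et al* [15] give exact intervals for the number of causally synchronous spikes, using a fixed counting statistic. They assume that background points are conditionally uniform within time bins, which excludes clustered triggers.

The approach taken here subtracts the background assuming only stationarity (Theorem 1), tunes the analysis on the same data (Theorem 2), and is asymptotically optimal when the noise happens to be Poisson (Theorem 3). Each of the three kinds of method above can either lose its coverage or give a limit weaker than ours by an arbitrarily large factor.

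Three ideas are borrowed. The random placement of the observation within a stationary sequence is due to Besag and Clifford [16]. Taking the worst case over which events are signals appears in [15, 17]. Selection with exponential weights is due to McSherry and Talwar [18], and stable selection has been used to protect confidence sets in [19, 20].

As in [1], the advance is one of method. We analyse no new data and do not lower the observational limits of later LIGO–Virgo–KAGRA runs [21, 22].

Sections 2 and 3 describe the signals and the data, and section 4 the injections and slides. Section 5 builds the intervals and the optimization. Results and final remarks follow in sections 6 and 7. Appendix A lists the steps of the pipeline and Appendix B contains the calculations for Poisson noise.

## 2. Target signals

A *trigger* consists of a detector label, a time and any further attributes, which we call its magnitude. Magnitudes need not be comparable between detectors. Two triggers from different detectors are *coincident* if their times differ by less than $T_w$. For a trigger list $A$, let $C(A)$ be its list of coincident pairs and $X(A)$ their number. Higher-fold coincidences can be read from $C(A)$. We write $A+B$ for the union of two lists.

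The source population is arbitrary; the damped sinusoids from the Galactic Center used in [1] are one example. We take $T_w$ large enough that, when a signal is seen by several detectors, each of its triggers is coincident with another. From now on "signal" means such an event. Events seen by one detector only are counted as noise.

**Assumption S.** Signals form a Poisson process, independent of the noise, whose law is known up to its rate. Their triggers are added to the noise triggers without altering them.

The signal intensity may vary in time with the antenna patterns. Our parameter is $\mu=R\epsilon T$, the mean number of signals giving a coincidence in the analysis interval. Here $R$ is the source rate, $T$ the length of the interval and $\epsilon$ the network efficiency at the exchange thresholds.

## 3. Overview of the data

Slide $j$ shifts the triggers of detector $d$ by $j\Delta_d$ and keeps those falling in the analysis interval. The record is taken to extend at least $T_w$ beyond all the triggers used. Let $N^{(j)}$ be slide $j$ of the noise alone, and let $J$ be the number of non-zero slides to be used.

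**Assumption N.** The law of $(N^{(j)},\dots,N^{(j+J)})$ is the same for $j=-J,\dots,0$.

This holds if the detectors are independent and the shifted ones are stationary. Clustering, heavy tails and periodic features of random phase, such as the 0.6 Hz Virgo modulation reported in [1], are all allowed. It also holds for cyclic slides inside time bins, if the noise law is invariant under them. The noise may then change from bin to bin.

Antenna patterns can make the single-detector GW events non-stationary, with an intensity $\mu g(t,x)$ in time and magnitude. This can be corrected exactly. Choose an integrable $\bar g(x)\ge g(t,x)$. To test a value $\mu$, add independent simulated single-detector events of intensity $\mu(\bar g-g)$, which makes their total stationary. Keep $\mu$ if it lies in the interval computed from the padded data. The coverage proofs below then apply at the true $\mu$.

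## 4. Software injections and time slides

Draw $I$ uniformly from $\{0,\dots,J\}$, independently of the data. For $i=0,\dots,J$ let $D_i$ be slide $i-I$ of the data and let $N_i=N^{(i-I)}$. Thus $D_I$ is the zero lag.

*Flag* every trigger of the record that belongs to a zero-lag coincidence, and let $D_i^-$ be $D_i$ without its flagged triggers. The lists $D_i$ and $D_i^-$ are the "all samples" and "coincidence removal" backgrounds compared in [12].

**Lemma 1.** The index $I$ is independent of $\mathbf N=(N_0,\dots,N_J)$, and

$$D_i^-\subseteq N_i\subseteq D_i\qquad\text{for all } i. \tag{1}$$

*Proof.* By Assumption N, the law of $\mathbf N$ given $I$ does not depend on $I$. Every signal trigger is flagged, which gives (1). ∎

An *injection sequence* $S(\mu)$, $\mu\ge0$, is made by adding independent simulated signals at the arrival points of a Poisson process in the variable $\mu$. The lists grow with $\mu$, and $S(\mu)$ has the law of the real signal triggers in the analysis interval at parameter $\mu$. Injections that give a coincidence in the interval arrive at unit rate. Each slide $i\ne I$ receives its own independent sequence $S_i$.

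## 5. Coincidence analysis

### 5.1. Setting confidence intervals

Fix a statistic $Q(A)$ that never decreases when triggers are added. It may be a count above time-dependent thresholds, a weighted sum over all detector pairs, or the loudest coincidence.

We inject signals into each slide until it overtakes the zero lag. For $i\neq I$ define

$$m_i=\inf\{\mu\ge0:\ Q(D_i^-+S_i(\mu))>Q(D_I)\},$$

$$l_i=\inf\{\mu\ge0:\ Q(D_i+S_i(\mu))\ge Q(D_I)\}. \tag{2}$$

Let $\mu_{\sup}$ be the $k$th largest $m_i$ and $\mu_{\inf}$ the $k'$th smallest $l_i$, where $k+k'\le J+1$. Flagged triggers are thus removed for the upper limit and kept for the lower limit.

To describe the size of the limit, put $X_i=X(D_i)$ and $Z_i=X_i-X(D_i^-)$. At $\mu=0$, let $\sigma^2$ be the expected variance of $X_i$ across the $J+1$ slides, and let $\zeta^2=\mathrm E\sum_{i\ne I}Z_i^2/(J+1)$.

**Theorem 1.** Under Assumptions S and N, for every $\mu\ge 0$,

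$$P_\mu(\mu_{\sup}<\mu)\le\frac{k}{J+1},\qquad P_\mu(\mu_{\inf}>\mu)\le\frac{k'}{J+1}. \tag{3}$$

If $Q=X$ and $\alpha=k/(J+1)$, then

$$\mathrm E_0\,\mu_{\sup}\le\frac{\sigma+\zeta+3/2}{\sqrt\alpha}. \tag{4}$$

*Proof.* Let $\mu$ be the true value and write $S_I(\mu)$ for the real signal triggers in the interval. The lists $S_0(\mu),\dots,S_J(\mu)$ are identically distributed, independent of each other and independent of $(I,\mathbf N)$. Put $V_i=Q(N_i+S_i(\mu))$, so that $V_I=Q(D_I)$. By Lemma 1, $I$ is independent of the vector $V$.

For any $V$, at most $k$ indices $i$ satisfy $\#\{j:V_j\le V_i\}\le k$. Indeed, the one with the largest $V_i$ counts all of them. Therefore

$$P\big(\#\{j:V_j\le V_I\}\le k\big)\le k/(J+1). \tag{5}$$

If $i\ne I$ and $V_i\le V_I$, then (1) gives $Q(D_i^-+S_i(\mu))\le Q(D_I)$, so $m_i\ge\mu$. When $\mu_{\sup}<\mu$, at most $k-1$ slides have $m_i\ge\mu$, and the event in (5) occurs. This proves the first bound.

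Likewise, $V_i\ge V_I$ gives $Q(D_i+S_i(\mu))\ge Q(D_I)$, so $l_i\le\mu$. Applying (5) to $-V$ and $k'$ proves the second bound.

For (4), slide $i$ has overtaken the zero lag once it has received $\rho_i=(X_I-X_i)_++Z_i+1$ coincident injections. Given the data, the arrival point of the last of these has second moment $\rho_i(\rho_i+1)\le(\rho_i+\frac12)^2$. Since $k\mu_{\sup}^2\le\sum_{i\ne I}m_i^2$, Minkowski's inequality gives

$$\alpha\,\mathrm E_0\mu_{\sup}^2\le\frac1{J+1}\,\mathrm E\sum_{i\ne I}\big(\rho_i+\tfrac12\big)^2\le\big(\sigma+\zeta+\tfrac32\big)^2 .$$

Here we used that the average of $(X_I-X_i)_+^2$ over $I$ and $i$ equals the variance across slides. Jensen's inequality gives (4). ∎

The bounds (3) already include the sampling errors of slides and injections, and the slides need not be independent. The choice $J=999$, $k=49$, $k'=1$ gives 95% coverage with a false-alarm probability of at most 0.1%, the specification of [1].

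### 5.2. Thresholds optimization and multiple trials

Tuning on slides is hazardous. A real signal puts loud triggers in the slides, and an optimizer may respond by raising the threshold above that very signal. Dividing the slides in two does not prevent this, because both halves contain the same triggers.

Let $0\le\mu\le H$. A *rule* $u$ is a function, possibly randomized, that maps a coincidence list to an upper limit in $[0,H]$. It specifies the detector combinations, thresholds, weights and belt. Fix a library of $M\ge2$ rules, none of which needs to be known to be valid.

Write $\langle\cdot\rangle$ for the average over $i=0,\dots,J$. For each rule, the slides give a mean limit and a non-coverage probability,

$$r_D(u)=\big\langle \mathrm E\,u(C(D_i))\big\rangle,\qquad a_D(u)=\sup_{\mu\le H}\big\langle P\{u(C(D_i+S(\mu)))<\mu\}\big\rangle .$$

Here $\mathrm E$ and $P$ refer to the injections and to the randomness of the rule. In this subsection these averages are taken as exactly known. Put

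$$\theta_D(u)=\frac{\alpha}{\max(\alpha,a_D(u))},\qquad f_D(u)=1-\theta_D(u)\Big(1-\frac{r_D(u)}H\Big).$$

Using $u$ with probability $\theta_D$, and reporting $H$ otherwise, repairs its coverage on the slides. The repaired rule has mean limit $Hf_D(u)$.

Define $r_N,a_N,\theta_N,f_N$ in the same way from the signal-free lists $N_i$. Our benchmark is

$$U^\circ=H\min_u f_N(u).$$

It is no larger than the mean limit of any rule in the library that covers on the signal-free slides. It is therefore the global optimum of the tuning problem, whereas [1] maximizes a proxy by a greedy search.

Contamination is measured by the observable quantity

$$\delta=\big\langle P\{\text{a flagged trigger belongs to a coincidence of } D_i+S(H)\}\big\rangle,$$

and we write $\bar\delta=\mathrm E_0\delta$. Fix $\eta>0$ in advance and set $\kappa=1+1/\alpha$. We select rule $u$ with probability

$$w(u)=e^{-(2\eta+1)\kappa\delta}\,\pi_D(u)\,\theta_D(u),\qquad \pi_D(u)=\frac{e^{-\eta f_D(u)}}{\sum_v e^{-\eta f_D(v)}}, \tag{6}$$

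and report $U=u(C(D_I))$. With the remaining probability we report $U=H$.

**Theorem 2.** Under Assumptions S and N, $P_\mu(U<\mu)\le\alpha$ for every $\mu\le H$, every library and every $\eta$. Moreover

$$\mathrm E_0U\le \mathrm E_0U^\circ+H\Big[\frac{\ln M}{\eta}+(2\eta+1)\kappa\bar\delta\Big]. \tag{7}$$

In particular, if $\bar\delta\le\delta_0$ and $\eta=\sqrt{\ln M/(2\kappa\delta_0)}$, the bracket is at most $\sqrt{8\kappa\delta_0\ln M}+\kappa\delta_0$.

*Proof.* The lists $D_i$ and $N_i$ differ only by flagged triggers. Outside the event that defines $\delta$, we thus have $C(D_i+S(\mu))=C(N_i+S(\mu))$ for all $\mu\le H$. Hence, for every rule,

$$|r_D-r_N|\le H\delta,\qquad |a_D-a_N|\le\delta .$$

The map $a\mapsto\alpha/\max(\alpha,a)$ and its logarithm both have Lipschitz constant $1/\alpha$. It follows that $\theta_D\le e^{\kappa\delta}\theta_N$ and $|f_D-f_N|\le\kappa\delta$. The latter gives $\pi_D\le e^{2\eta\kappa\delta}\pi_N$. For every realization of the data, therefore,

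$$w(u)\le\pi_N(u)\,\theta_N(u).$$

The right side depends on $\mathbf N$ only. Given $\mathbf N$, the zero lag is $N_I+S(\mu)$ with $I$ uniform. So

$$P_\mu(U<\mu\mid\mathbf N)\le\sum_u\pi_N(u)\,\theta_N(u)\,a_N(u)\le\alpha .$$

At $\mu=0$ we have $D_i=N_i$, so $\pi_D=\pi_N$ and $\theta_D=\theta_N$. Using $e^{-x}\ge1-x$ and averaging over $I$,

$$\mathrm E_0(U\mid\mathbf N)\le H\sum_u\pi_N(u)f_N(u)+H(2\eta+1)\kappa\,\mathrm E_0(\delta\mid\mathbf N).$$

Finally,

$$\eta\sum_u\pi_Nf_N=-\ln\sum_u e^{-\eta f_N}-\sum_u\pi_N\ln\pi_N\le\eta\min_u f_N+\ln M .$$

Taking expectations gives (7). ∎

Coverage can be extended to all $\mu$. Let $U_{\rm cl}$ be the classical zero-background limit computed from $X(D_I)$, and report it in place of $U$ whenever it exceeds $H$. A failure then requires $U<\mu$ if $\mu\le H$, and $U_{\rm cl}<\mu$ if $\mu>H$. Each has probability at most $\alpha$.

## 6. Results

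We call an upper limit *valid* if its non-coverage is at most $\alpha$ for all $\mu\le H$. Proofs for sections 6.1 and 6.3 are in Appendix B.

### 6.1. Poisson noise

Consider two detectors with independent stationary Poisson triggers of rates $\lambda_1,\lambda_2$ and independent magnitudes. Slides are cyclic, with step $\Delta>2T_w$ and $(J+1)\Delta\le T$. Put $q_d=2T_w\lambda_d$.

Divide the possible coincidences into finitely many cells $c$, according to time, delay and magnitudes. Cell $c$ expects $b_c>0$ accidentals, and $b=\sum_cb_c=2T_wT\lambda_1\lambda_2$. A signal gives one pair of triggers, which falls in cell $c$ with probability $s_c$. Inside a cell, signals are distributed like accidentals.

The *sparse limit* is $q_1,q_2\to0$ and $J\to\infty$, with $b_c,s_c,H,\alpha$ fixed. Let $U^*$ be the infimum of the mean limit at $\mu=0$ over all valid randomized limits in the ideal experiment that observes independent Poisson counts of means $b_c+\mu s_c$, with $b_c$ known.

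**Theorem 3.** In the sparse limit:

(i) Every valid procedure $U'$ has $\liminf \mathrm E_0U'\ge U^*$, even if it knows the noise law and uses all the single-detector triggers.

(ii) There are libraries $\mathcal L_n$ and values $\eta_n$, not depending on the noise, for which the procedure (6) satisfies $\lim_{n\to\infty}\limsup \mathrm E_0U=U^*$.

Thus dropping the Poisson hypothesis costs nothing asymptotically, and no valid choice of thresholds, weights or belt does better. The gain over the methods that already avoid this hypothesis is unbounded.

**Proposition 1.** Take one cell, $\alpha=0.05$ and $H\ge b\ge4$. In the sparse limit, the mean upper limits at $\mu=0$ obey the following bounds.

| Method | Mean limit |
|---|---|
| Any rule on the magnitudes of coincidences that is valid with zero background, as in [7, 8, 9] | $\ge0.95\,b$ |
| Any valid rule on the loudest event, even with the exact background distribution of [10] | $\ge0.64\,b$ |
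| Theorem 1 with $Q=X$ | $\le4.5\sqrt b+6.8$ |
| Any valid procedure | $\ge0.90\sqrt b$ |

### 6.2. Clustered noise

Poisson belts have no coverage guarantee under Assumption N. Take cyclic slides with $T=(J+1)\Delta$. Give each of two detectors one cluster of $n$ triggers, shorter than $T_w$, and offset the clusters by a uniformly random multiple of $\Delta$. Assumption N holds.

With probability $J/(J+1)$ the clusters meet in a non-zero slide, so the estimated background is $N_b\ge n^2/J$. For large $T$, with probability close to one, the zero-lag count $N_c$ is just the number of signals. Now let $n\to\infty$.

- The normalized likelihood of [1], proportional to $(N_b+\mu)^{N_c}e^{-\mu}$, tends to $e^{-\mu}$. The upper limit tends to its $N_c=0$ value of 3.6.
- The Feldman–Cousins ordering ratio at $N_c$ tends to $e^{-\mu}$. Under the assumed Poisson model this ratio tends in law to $\exp(-G_+^2/2)$, with $G$ standard normal. Its 5% quantile is $e^{-1.353}$, so every $\mu>1.36$ is excluded.
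- The classical background-subtracted limit [4] excludes every fixed $\mu$.

For any true $\mu>3.6$, the coverage of all three can therefore be made arbitrarily small, while Theorems 1 and 2 still hold. A goodness-of-fit test would notice so extreme an example, but would not supply a limit.

### 6.3. Size of the library

The excess in (7) can be made to vanish when $\bar\delta\ln M\to0$. This condition cannot be relaxed to boundedness.

**Proposition 2.** For $\alpha=0.05$ and $H=20$, there is a sequence of noise laws and libraries with $\bar\delta\to0$ and $\bar\delta\ln M$ bounded, along which every valid procedure has $\liminf(\mathrm E_0U'-\mathrm E_0U^\circ)\ge3$.

### 6.4. The Virgo–bars data

Of the 71 configurations tabulated in [1], 66 have no zero-lag coincidence. Treat their thresholds and efficiencies as fixed in advance, and count signals above threshold. Each $m_i$ is then at most the arrival point of the first injection, a unit exponential variable.

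With many slides and error probabilities of 4.9% and 0.1% in (3), this gives $\mu_{\sup}\le\ln(1/0.049)=3.02$, whatever the slides contain. The large-amplitude limit becomes at most 3.4 events per day, against the published 4.0. A classical belt would give a similar number. The example shows that the weaker hypotheses carry no penalty on these data.

## 7. Final remarks

We have shown that a coincidence search can subtract its background and be tuned on its own data, with coverage proved from stationarity and no other noise model. For rate intervals this also settles the choice between the two backgrounds of [12]: removal of coincidences is safe for the upper end, and their retention for the lower end.

Correlated noise between sites, calibration errors and the masking of one trigger by another lie outside our assumptions. Theorem 3 is asymptotic and is proved for two detectors, while Theorems 1 and 2 hold for any network and sample size. The constants in (4) and (7) are not optimized. In particular, (7) is informative only when $\bar\delta\ln M\ll\alpha$, which calls for long runs and many slides. For a single day of data, Theorem 1 is the practical tool.

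## Appendix A. Analysis pipeline

**Coincidence search**

- Fix the confidence level, $J$, and either the statistic $Q$ or the library, $H$ and $\eta$.
- Draw $I$ and form the slides with lags $-I,\dots,J-I$.
- Flag all triggers that are coincident at zero lag.

**Fixed statistic**

- Add injections to each slide and record $m_i$ and $l_i$ from (2).
- Take the two order statistics and divide by $\epsilon T$.

**Optimization procedure**

- Compute $\delta$ and, for each rule, $r_D$ and $a_D$.
- Draw a rule according to (6), apply it to the zero lag and divide by $\epsilon T$.

All random draws must be made once, with a seed fixed before unblinding.

## Appendix B. Details of the Poisson calculations

We use the multivariate Mecke formula [23, Theorem 4.4]. For a Poisson process $N$ of intensity $\lambda$ and any $F\ge0$,

$$\mathrm E\sum_{x_1,\dots,x_r\in N\ \text{distinct}}F(x_1,\dots,x_r;N)=\int \mathrm E\,F(x_1,\dots,x_r;N+x_1+\dots+x_r)\prod_j\lambda(dx_j).$$

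### B.1. The sparse limit

**(a) Counts in two slides.** A joint factorial moment of the cell counts in two different slides counts ordered lists of distinct coincidences. Regard these as the edges of a graph on the triggers. No pair is coincident in both slides, since their offset exceeds $2T_w$.

By the Mecke formula, each graph pattern contributes a product over its connected components. An isolated edge in cell $c$ contributes $b_c$. A component with $v\ge3$ triggers contributes at most $b\max(q_1,q_2)^{v-2}$, by integration along a spanning tree.

Only patterns of isolated edges survive in the limit. The two count vectors therefore converge, in law and in all moments, to independent Poisson vectors of means $b_c$. The convergence is uniform in the choice of the two slides.

By Chebyshev's inequality, the frequency of each count vector among the slides converges in probability to its Poisson probability. Since the set of vectors is countable, the empirical law converges in total variation, in probability.

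**(b) Overlaps.** The probability that two noise coincidences in a given slide share a trigger is at most $b(q_1+q_2)$. The probability that a trigger of $S(H)$ is coincident with a noise trigger is at most $H(q_1+q_2)$. Signal times have density $O(1/T)$, so two signals of $S(H)$ overlap with probability $O(T_w/T)=O(q_1q_2)$. All three probabilities vanish.

Consequently, the count vector of $N_i+S(\mu)$ converges in total variation to that of the ideal experiment, uniformly in $\mu\le H$. This holds for each slide and, in probability, for the average over slides given $\mathbf N$.

**(c) Contamination.** For $i\ne I$, the expected number of triggers with both a zero-lag partner and a partner in slide $i$ is at most $b(q_1+q_2)$. Flagged triggers have intensity at most $b/T$ in each detector. They meet an injection with probability at most $4HT_wb/T=2Hq_1q_2$. Hence

$$\bar\delta\le\frac1{J+1}+b(q_1+q_2)+2Hq_1q_2\to0 . \tag{B.1}$$

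None of these estimates depends on the distribution of magnitudes inside the cells.

### B.2. Proof of Theorem 3

**(i)** We may truncate $U'$ at $H$. In cell $c$, the signal intensity is $\mu s_c/b_c$ times the product of the two noise intensities. Expanding in the number of signals and applying the Mecke formula, the likelihood ratio of the complete trigger data is

$$\frac{dP_\mu}{dP_0}=e^{-\mu}\sum_{\mathcal M}\ \prod_{p\in\mathcal M}\frac{\mu s_{c(p)}}{b_{c(p)}} .$$

The sum runs over the sets $\mathcal M$ of coincidences that share no trigger, and $c(p)$ is the cell of $p$.

Let $\mathcal E$ be the event that no two coincidences share a trigger, and let $\mathbf Y=(Y_c)$ be the count vector. On $\mathcal E$ the ratio equals $e^{-\mu}\prod_c(1+\mu s_c/b_c)^{Y_c}$. So the law of the data given $\mathcal E$ and $\mathbf Y=\mathbf y$ does not depend on $\mu$.

Let $v(\mathbf y)$ be drawn from the corresponding conditional law of $U'$, with $v=H$ if the conditioning event has probability zero. Then

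$$P_\mu(v(\mathbf Y)<\mu)\le\alpha+P_\mu(\mathcal E^c),\qquad \mathrm E_0v(\mathbf Y)\le \mathrm E_0U'+HP_0(\mathcal E^c).$$

By B.1(b), in the ideal experiment $v$ has non-coverage at most $\alpha+\gamma$ and mean at most $\mathrm E_0U'+H\gamma$, where $\gamma\to0$. Replacing $v$ by $H$ with probability $\gamma/(\alpha+\gamma)$ makes it valid. Hence $U^*\le\mathrm E_0U'+o(1)$.

**(ii)** Let $\mathcal L_n$ consist of all rules of the following form. If $\sum_cY_c>n$, the rule reports $H$. Otherwise it draws from the grid $\{0,H/n,\dots,H\}$, with probabilities that depend on $\mathbf Y$ and are multiples of $1/n$. This library is finite. Take $\eta_n=n\ln|\mathcal L_n|$.

Choose a valid ideal limit with mean at most $U^*+H/n$. Round its values up to the grid. For each $\mathbf y$, round its distribution function down to multiples of $1/n$. Set it to $H$ when $\sum_cy_c>n$. Each step raises the limit stochastically, so the resulting $u\in\mathcal L_n$ is valid in the ideal experiment. Its mean there is at most

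$$U^*+3H/n+H\,P(\mathrm{Poisson}(b)>n).$$

By B.1(b), $r_N(u)$ tends in probability to that mean and $\theta_N(u)\to1$. Since $U^\circ\le Hf_N(u)\le H$, equations (7) and (B.1) give

$$\limsup\mathrm E_0U\le U^*+4H/n+H\,P(\mathrm{Poisson}(b)>n).$$

Let $n\to\infty$ and use part (i). ∎

### B.3. Proof of Proposition 1

*First row.* On $\mathcal E$, the magnitudes of different coincidences are independent and have the same law for noise and signals. The list of magnitudes for pure noise therefore converges in total variation to that for pure signal with $\mu=b$. In the latter case the rule must report at least $b$ with probability $1-\alpha$.

*Second row.* Adding signals changes the loudest event with probability at most $\mu/(b+\mu)+o(1)$. Validity then requires $P_0(U'\ge\mu)\ge1-\alpha-\mu/(b+\mu)-o(1)$. Integrating over $0\le\mu\le b$ gives $(\ln2-\alpha)b\ge0.64\,b$.

*Third row.* By B.1(a), $\sigma^2\le\mathrm{Var}\,X_i\to b$. For $i\ne I$ we have $Z_i\le X_i$ and $P(Z_i>0)\le b(q_1+q_2)$. The fourth moment of $X_i$ is bounded, so the Cauchy–Schwarz inequality gives $\zeta\to0$. Now apply (4).

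*Fourth row.* For $Y$ Poisson with mean $t$,

$$\sum_y|\partial_tP(Y=y)|=\mathrm E\,|Y/t-1|\le t^{-1/2}.$$

The Poisson laws of means $b$ and $b+\mu$ thus differ by at most $\mu/(2\sqrt b)$ in total variation. A valid ideal limit has $P_0(v\ge\mu)\ge1-\alpha-\mu/(2\sqrt b)$. Integrating,

$$U^*\ge(1-\alpha)^2\sqrt b\qquad\text{whenever } H\ge2\sqrt b. \tag{B.2}$$

Theorem 3(i) completes the proof. ∎

### B.4. Proof of Proposition 2

Take one cell with $b=100$. Let $\lambda_1T=\lambda_2T=J+1=\nu\to\infty$ and $\Delta=T/\nu$. Then $q_1=q_2=b/\nu$, and $\Delta>2T_w$ for $\nu>b$. Equation (B.1) gives $\bar\delta=O(1/\nu)$.

Let every trigger of detector 1, noise or signal, have a magnitude uniform on $\{1,\dots,4\nu\}$. For each subset $B$ of these values, let $u_B$ report $2\ln20$ if all coincidences have their detector-1 magnitude in $B$, and $H$ otherwise. The library has $M=2^{4\nu}$ rules, so $\bar\delta\ln M$ is bounded.

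Let $B$ be the set of magnitudes occurring in the noise. With probability tending to one, $|B|\le2\nu$. In that case $r_N(u_B)=2\ln20$. For $\mu>2\ln20$, the rule fails only if no signal has a magnitude outside $B$, which has probability at most $e^{-\mu/2}<0.05$. Hence $a_N(u_B)\le\alpha$ and $\limsup\mathrm E_0U^\circ\le2\ln20<6$.

By Theorem 3(i) and (B.2), every valid procedure has $\liminf\mathrm E_0U'\ge9.025$. ∎
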